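\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\bn}{\mathbf{n}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\Pf}{Pf}

\newcounter{NN}
\newtheorem{proposition}[NN]{Proposition}
\newtheorem{corollary}[NN]{Corollary}

\begin{document}

\title{On the Laurent property, the degree growth and the $N$-soliton solution of the dual AKP equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the three conjectures of van der Kamp, Quispel and Zhang on the dual AKP (DAKP) equation. Its iterates are irreducible Laurent polynomials with at most double poles in each initial value. Consequently, its periodic reductions have the Laurent property and quadratic degree growth. The conjectured $N$-soliton formula holds for all coefficients. Miwa's parametrisation yields this formula only on a hypersurface in the space of coefficients; in general the solitons are parametrised by an elliptic curve.
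\end{abstract}

\section{Introduction}
Two of the basic integrable equations on a three-dimensional lattice are bilinear. Writing $T_{100}=T(k+1,l,m)$ and so on, the lattice BKP equation \cite{Miw} reads
\begin{equation}\label{BKP}
A\,T_{100}T_{011}+B\,T_{010}T_{101}+C\,T_{001}T_{110}+D\,T_{000}T_{111}=0,
\end{equation}
and for $D=0$ it is the lattice AKP equation \cite{Hir,Miw}. From four conservation laws of the latter, van der Kamp, Quispel and Zhang \cite{KQZ} obtained the DAKP equation
\begin{equation}\label{DAKP}
\begin{split}
&a_1\left(\frac{\tau_{-1,1,1}}{\tau_{011}\tau_{010}\tau_{001}}-\frac{\tau_{200}}{\tau_{100}\tau_{110}\tau_{101}}\right)
+a_2\left(\frac{\tau_{1,-1,1}}{\tau_{101}\tau_{100}\tau_{001}}-\frac{\tau_{020}}{\tau_{010}\tau_{011}\tau_{110}}\right)\\
&\quad+a_3\left(\frac{\tau_{1,1,-1}}{\tau_{110}\tau_{100}\tau_{010}}-\frac{\tau_{002}}{\tau_{001}\tau_{101}\tau_{011}}\right)
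+a_4\left(\frac{\tau_{000}}{\tau_{100}\tau_{010}\tau_{001}}-\frac{\tau_{111}}{\tau_{110}\tau_{011}\tau_{101}}\right)=0.
\end{split}
\end{equation}
Where $\tau$ has zeros, denominators are to be cleared. Reductions of \eqref{DAKP} include the quotient-difference algorithm and several of its generalisations. Three conjectures were made in \cite{KQZ}, which we number as in the arXiv version.

Conjecture 1 states that \eqref{DAKP} is solved by
\begin{equation}\label{NSol}
\tau(k,l,m)=\sum_{J\subseteq\{1,\dots,N\}}\ \prod_{\substack{i,j\in J\\ i<j}}R_{ij}\ \prod_{i\in J}c_ix_i^ky_i^lz_i^m,
\end{equation}
for arbitrary $c_i$, whenever each $(x_i,y_i,z_i)$ is a zero of
\begin{equation}\label{disp}
\begin{split}
Q(x,y,z)={}&a_1yz(x-1)(x-y)(x-z)+a_2xz(y-1)(y-x)(y-z)\\
&+a_3xy(z-1)(z-x)(z-y)+a_4xyz(x-1)(y-1)(z-1).
\end{split}
\end{equation}
Here, with $x_{ij}=x_ix_j$ and similarly for $y$ and $z$,
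\begin{equation}\label{Rij}
R_{ij}=\frac{a_1S_1^{ij}+a_2S_2^{ij}+a_3S_3^{ij}+a_4S_4^{ij}}{Q(x_{ij},y_{ij},z_{ij})},
\end{equation}
\begin{align*}
S_1^{ij}&=y_{ij}z_{ij}\big[(x_i-x_j)(x_jy_i-x_iy_j)(x_{ij}-z_{ij})+(x_i-x_j)(x_jz_i-x_iz_j)(x_{ij}-y_{ij})\\
&\qquad\qquad+(x_jy_i-x_iy_j)(x_jz_i-x_iz_j)(1-x_{ij})\big],\\
S_4^{ij}&=x_{ij}y_{ij}z_{ij}\big[(1-x_{ij})(y_i-y_j)(z_i-z_j)+(1-y_{ij})(x_i-x_j)(z_i-z_j)+(1-z_{ij})(x_i-x_j)(y_i-y_j)\big],
\end{align*}
and $S_2^{ij},S_3^{ij}$ are the images of $S_1^{ij}$ under $x\leftrightarrow y$ and $x\leftrightarrow z$.

The other two conjectures concern the recurrences obtained by setting $\tau(k,l,m)=\tau_{z_1k+z_2l+z_3m}$, where the $z_i$ now denote coprime integers. Conjecture 3 states that the iterates are Laurent polynomials in the initial values, and polynomials in a specified number of the first and last of them. It was checked in \cite{KQZ} for finitely many triples, using a criterion from \cite{HHVQ}. Conjecture 4 states that the degrees of the iterates grow quadratically. Both are still quoted as conjectures in \cite{KNMQ}, and we know of no proof.

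Following a remark of Schief, van der Kamp, Zhang and Quispel \cite{KZQ} showed that \eqref{DAKP}, with $(a_1,a_2,a_3,a_4)=(A^2,B^2,C^2,-D^2)$, is equivalent to a 14-point consequence of \eqref{BKP} due to King and Schief \cite{KS}, the KS equation. They used this to derive \eqref{NSol} from Miwa's solitons, and stated the result for all coefficients. However, Miwa's coefficients satisfy $A+B+C+D=0$, so the argument produces \eqref{NSol} only on the hypersurface
\begin{equation}\label{Delta}
\Delta:=\prod_{\pm,\pm,\pm}(A\pm B\pm C\pm D)=0.
\end{equation}
Other coefficients are reached in \cite{KZQ} by multiplying $\tau$ by the exponential of a quadratic form in $k,l,m$. This gives solutions, but they are not of the form \eqref{NSol}. For instance, the values $a=(1,2,3,2)$ used to test the conjecture in \cite{KQZ} have $\Delta\neq0$.

For the BKP equation itself, the Laurent property was proved by Fomin and Zelevinsky \cite{FZ}. Carroll and Speyer \cite{CS} showed that the poles are simple, and Mase \cite{Mase} showed that reductions have at most quadratic growth. These results do not transfer directly to DAKP, because passing from KS to BKP requires the solution of a linear system. Indeed, we will see that the poles of DAKP need not be simple.

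In this paper we prove all three conjectures. The Laurent property is established on the lattice, together with irreducibility, in Proposition \ref{Laurent}. A sharp bound on the poles follows in Proposition \ref{poles}. Conjectures 3 and 4 are Proposition \ref{reductions}, and Conjecture 1 is Proposition \ref{solitons}.

\section{The equation on the face-centred cubic lattice}
Let $\be_1,\be_2,\be_3$ be the standard basis of $\mathbb Z^3$ and $\one=(1,1,1)$. We call a point odd or even according to the sum of its coordinates, and write $\Lambda$ for the set of odd points. For $\ep\in\{\pm1\}^3$ we put $\sgn\ep=\ep_1\ep_2\ep_3$, and $\ep^{i}$ denotes $\ep$ with its $i$th sign reversed. The bijection
\begin{equation}\label{LT}
(k,l,m)\mapsto(l+m,k+m,k+l)-\one
\end{equation}
from $\mathbb Z^3$ to $\Lambda$ turns \eqref{DAKP} into the KS equation, cf.\ \cite{KZQ},
\begin{equation}\label{KS}
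F(\bc):=\sum_{\ep\in\{\pm1\}^3}s(\ep)\,\frac{\tau_{\bc+\ep}}{\tau_{\bc+\ep_1\be_1}\tau_{\bc+\ep_2\be_2}\tau_{\bc+\ep_3\be_3}}=0,\qquad \bc\ \text{even}.
\end{equation}
We call $\bc$ the centre of the equation. The coefficients are given by $s(-\ep)=-s(\ep)$ and
\[
s(1,-1,-1)=a_1,\quad s(-1,1,-1)=a_2,\quad s(-1,-1,1)=a_3,\quad s(1,1,1)=-a_4 .
\]
Reflections in the coordinate planes preserve the form of \eqref{KS}; they permute the $a_i$ up to sign. Let $\kappa(\ep)=\kappa(-\ep)$ take the values $A,B,C,D$ at the four sign vectors just listed, so that $s(\ep)=\sgn(\ep)\kappa(\ep)^2$. The following is known \cite{KS,KZQ}.

\begin{proposition}\label{BtoKS}
If $T$ satisfies \eqref{BKP} on the eight unit cubes containing an even point $\bc$, and $T_\bc\neq0$, then $\tau=T|_\Lambda$ satisfies $F(\bc)=0$.
\end{proposition}
\noindent{\bf Proof.} The equation on the cube with opposite vertices $\bc$ and $\bc+\ep$ is
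\[
\kappa(\ep)T_\bc T_{\bc+\ep}+\sum_i\kappa(\ep^i)\,T_{\bc+\ep_i\be_i}T_{\bc+\ep-\ep_i\be_i}=0.
\]
Multiply by $\sgn(\ep)\kappa(\ep)/\prod_jT_{\bc+\ep_j\be_j}$ and sum over $\ep$. The $i$th term of the inner sum is odd under $\ep\mapsto\ep^i$, so only $T_\bc F(\bc)$ remains. \hfill$\square$

\medskip
We will use two families of elementary solutions. Put $P(\xi)=(\xi_1+\xi_2)(\xi_2+\xi_3)(\xi_3+\xi_1)$ and
\begin{equation}\label{G}
G(\xi)=\sum_{\sgn\ep=1}s(\ep)\,P(\ep_1\xi_1,\ep_2\xi_2,\ep_3\xi_3).
\end{equation}

\begin{proposition}\label{elem}
The function $\tau_\bn=\lambda\cdot\bn+\delta$ solves \eqref{KS} if $G(\lambda)=0$. The function $\tau_\bn=q^{(\lambda\cdot\bn+\delta)^2}$ solves \eqref{KS} for all $q,\lambda,\delta$ and all coefficients.
\end{proposition}
\noindent{\bf Proof.} Put $t=\lambda\cdot\bc+\delta$ and $l_i=\ep_i\lambda_i$. In the first case, after clearing denominators, $s(\ep)$ is multiplied by $(t+l_1+l_2+l_3)\prod_i(t-l_i)$, whose odd part in $l$ is $tP(l)$. The sum is therefore $2tG(\lambda)$. In the second case $s(\ep)$ is multiplied by $q$ to the power $(l_1+l_2+l_3)^2-\sum_il_i^2-2t^2$, which is even in $l$. \hfill$\square$

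\section{The Laurent property}
In this section and the next, $a_4=-1$ and $a_1,a_2,a_3$ are indeterminates. We order $\mathbb Z^3$ coordinatewise. A set $H\subset\Lambda$ is called a \emph{domain} if it is upward closed in $\Lambda$ and each of its points has only finitely many points of $H$ below it. The values $\tau_\bv$ with $\bv\in\Lambda\setminus H$ are independent variables. The iterates $\tau_\bn=\tau^H_\bn$, $\bn\in H$, are found by solving $F(\bn-\one)=0$ for $\tau_\bn$. Such domains, and the method of removing a minimal point used below, are familiar from the bilinear case \cite{FZ,Mase,Mase2}.

The equation with centre $\bc$ has the form
\begin{equation}\label{affine}
\tau_{\bc+\one}=\frac{\tau_{\bc+\be_1}\tau_{\bc+\be_2}\tau_{\bc+\be_3}}{\tau_{\bc-\be_1}\tau_{\bc-\be_2}\tau_{\bc-\be_3}}\,\tau_{\bc-\one}+\beta,
\end{equation}
where $\beta$ involves neither $\tau_{\bc+\one}$ nor $\tau_{\bc-\one}$. The only divisions on the right hand side are by the $\tau_{\bc-\be_i}$. If one solves for $\tau_{\bc-\one}$ instead, the only divisions are by the $\tau_{\bc+\be_i}$.

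If the coefficients and initial values are specialised to those of a nowhere vanishing solution, then by induction each iterate specialises to the value of that solution. Taking $\tau\equiv1$ shows that the iterates are well defined and nonzero. They are homogeneous of degree one.

A value $\tau_\bv$ occurs in a denominator of $F(\bc)$ only for the six centres $\bc=\bv+\eta\be_i$, $\eta=\pm1$. The four terms concerned add up to $\rho_i^\eta/\tau_\bv$, where
\[
\rho_i^\eta=\sum_{\ep:\ \ep_i=\eta}s(\ep^i)\,\frac{t_i(\ep)^2}{t_1(\ep)t_2(\ep)t_3(\ep)},\qquad t_i(\ep)=\tau_{\bv+\ep-\ep_i\be_i}.
\]
The $t_i(\ep)$ are the values at the twelve nearest neighbours of $\bv$ in $\Lambda$. The next statement is the reason why singularities are confined.

\begin{proposition}\label{conf}
Let the $s(\ep)$ and the twelve values $t_i(\ep)$ be nonzero elements of a field of characteristic zero. If $\rho_1^-=\rho_2^-=\rho_3^-=0$, then $\rho_1^+=\rho_2^+=\rho_3^+=0$.
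\end{proposition}
\noindent{\bf Proof.} Adjoin the square roots $\kappa(\ep)$ to the field. On the 8-dimensional space of functions of $\ep$ consider the nondegenerate symmetric form and the six vectors
\[
\langle f,g\rangle=\sum_\ep\frac{\sgn(\ep)f(\ep)g(\ep)}{t_1(\ep)t_2(\ep)t_3(\ep)},\qquad
f_i^\eta(\ep)=\begin{cases}\kappa(\ep^i)t_i(\ep)&\text{if }\ep_i=\eta,\\0&\text{otherwise.}\end{cases}
\]
Then $\langle f_i^\eta,f_i^\eta\rangle=-\rho_i^\eta$, and the six vectors are mutually orthogonal. Indeed, $f_i^+$ and $f_i^-$ have disjoint supports, and
\[
\langle f_1^{\ep_1},f_2^{\ep_2}\rangle=\sum_{\ep_3=\pm1}\sgn(\ep)\frac{\kappa(\ep^1)\kappa(\ep^2)}{t_3(\ep)}=0,
\]
because reversing $\ep_3$ interchanges the two factors $\kappa$ and does not change $t_3$.

Evaluation at the three $\ep$ with a single minus sign shows that $f_1^-,f_2^-,f_3^-$ are linearly independent. By hypothesis their span $W$ is totally isotropic, so $W^\perp/W$ is a nondegenerate plane. The $f_i^+$ lie in $W^\perp$. They are not in $W$, since they do not vanish at $\ep=\one$ whereas all elements of $W$ do. So they give three nonzero, mutually orthogonal vectors in this plane. If one of them were not isotropic, the other two would lie on its orthogonal complement, a non-isotropic line, and could not be orthogonal to each other. \hfill$\square$

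\medskip
We call $\bv\in\Lambda\setminus H$ \emph{low} if none of the three points $\bv+\one+\be_i$ is in $H$, and \emph{high} if all three points $\bv+\one-\be_i$ are in $H$.

\begin{proposition}\label{Laurent}
For every domain $H$, the iterates are irreducible and pairwise coprime elements of
\[
\mathbb Z[a_1,a_2,a_3][\tau_\bv^{\pm1}:\bv\in\Lambda\setminus H].
\]
If $\bv$ is low or high, then every iterate is a polynomial in $\tau_\bv$ and is not divisible by $\tau_\bv$.
\end{proposition}
\noindent{\bf Proof.} Fix $\lambda\in\mathbb R^3$ with rationally independent components, and numerical $a_1,a_2,a_3$ with $G(\lambda)=0$. These exist, as $G(\lambda)$ is affine in $a_1$ with nonzero slope.

\smallskip
\emph{Step 1. If all iterates at points $\leq\bn$ are Laurent polynomials, then the last assertion holds for $\tau_\bn$.}
Let $\cO$ be the localisation at the prime $\tau_\bv$ of the polynomial ring in the coefficients and initial values. We must show that $\tau_\bn$ is a unit of $\cO$. By induction we may assume this for all values at points $<\bn$ other than $\bv$.

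If $\bn$ is none of the points $\bv+\one+\be_i$, then \eqref{affine} divides by units only, so $\tau_\bn\in\cO$. If $\bn=\bv+\one+\be_i$, then $\bv$ is high. The three points $\bv+\one-\be_j$ lie in $H$ and below $\bn$. Multiplying the equations $F(\bv-\be_j)=0$ by $\tau_\bv$ gives $\rho_j^-\equiv0 \pmod{\tau_\bv}$ for all $j$. Proposition \ref{conf}, applied in the residue field, gives $\rho_i^+/\tau_\bv\in\cO$. The equation $F(\bv+\be_i)=0$ now shows that $\tau_\bn\in\cO$.

Hence the Laurent polynomial $\tau_\bn$ is a polynomial in $\tau_\bv$. Evaluate it on the solution $\lambda\cdot(\bn-\bv)+\delta$, which has no zeros for generic $\delta$, and let $\delta\to0$. In the limit $\tau_\bv$ is the only initial value that vanishes, and $\tau_\bn$ equals $\lambda\cdot(\bn-\bv)\neq0$. So $\tau_\bn$ is a unit of $\cO$.

\smallskip
\emph{Step 2. The iterates are irreducible Laurent polynomials.}
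We use induction on the number of points of $H$ below $\bn$, for all domains at once. Let $\bmm\leq\bn$ be a minimal point of $H$, and $H'=H\setminus\{\bmm\}$. Put $U=\tau_{\bmm-2\cdot\one}$ and $V=\tau_\bmm$, and let $\mathcal A$ be the ring of Laurent polynomials in the initial values of $H$ other than $U$. By \eqref{affine}, $V=\alpha U+\beta$ with $\alpha$ a unit of $\mathcal A$ and $0\neq\beta\in\mathcal A$. Thus
\begin{equation}\label{UV}
\mathcal A[U]=\mathcal A[V].
\end{equation}
This settles the case $\bn=\bmm$. Otherwise, the induction hypothesis applies to all iterates of $H'$ at points $\leq\bn$. They do not involve $U$, and $\bmm$ is high for $H'$. By Step 1, $\tau_\bn^{H'}$ lies in $\mathcal A[V]$ and is not divisible by $V$, so it is irreducible in $\mathcal A[V]$. By \eqref{UV}, $\tau^H_\bn$ is an irreducible element of $\mathcal A[U]$. The point $\bmm-2\cdot\one$ is low for $H$, so by Step 1 again $U$ does not divide $\tau_\bn^H$. It is therefore irreducible in $\mathcal A[U^{\pm1}]$.

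\smallskip
\emph{Step 3. Distinct iterates are coprime.} Given $\bn_0\in H$, evaluate the iterates on $\lambda\cdot(\bn-\bn_0)+\delta$ and let $\delta\to0$. No initial value vanishes, and $\tau_{\bn_0}$ is the only iterate that does. So no other iterate is associate to it. \hfill$\square$

\section{The order of the poles}
We first treat a Goursat problem, for which the poles can be found exactly. Let $\mathbb N=\{0,1,2,\dots\}$, and let $\chi$ be the indicator function of $\mathbb N^3$.

\begin{proposition}\label{Goursat}
Let $H=\Lambda\cap\mathbb N^3$ and $\bv=-\one$. For $\bn\in H$, the pole of $\tau_\bn$ at $\tau_\bv=0$ has order $\chi(\bn)+\chi(\bn-\one)$.
\end{proposition}
\noindent{\bf Proof.} Put $\varphi(\bn)=\chi(\bn)+\chi(\bn-\one)$ for $\bn\neq\bv$, and $\varphi(\bv)=-1$. Write $t=\tau_\bv$ and $\theta_\bn=t^{\varphi(\bn)}\tau_\bn$, and let $\cO$ be as before. We show by induction that every $\theta_\bn$ is a unit of $\cO$. This is clear for $\bn\notin H$.

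\smallskip
\emph{Step 1. $\theta_\bn\in\cO$.} Let $\bc=\bn-\one$, an even point with $\bc\geq-\one$. Expressed in $\theta$, the term $\ep$ of $F(\bc)$ carries the factor $t^{-\omega(\ep)}$, where
\[
\omega(\ep)=\varphi(\bc+\ep)-\sum_i\varphi(\bc+\ep_i\be_i).
\]
Since $\chi$ is a product of three step functions, its contribution to $\omega$ is independent of $\ep$ unless two coordinates of $\bc$ lie in $\{-1,0\}$. Likewise, the contribution of $\chi(\,\cdot-\one)$ is independent of $\ep$ unless two coordinates lie in $\{0,1\}$. The value $\varphi(\bv)$ matters only for $\bc=\bv+\be_i$ and $\bc=\bv+\one$. Up to permutations of the coordinates, the centres with nonconstant $\omega$ are thus the following. We write $[\,\cdot\,]$ for $1$ or $0$ according as a statement is true or false.
\[
\begin{array}{l|l}
\bc&\omega(\ep),\ \text{up to an additive constant}\\ \hline
(-1,-1,0)&[\ep=\one]+[\ep_3=-1]\\
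(0,0,0)&-[\text{exactly one }\ep_i\text{ is }-1]\\
(0,1,1)&-[\ep_1=1,\ \ep\neq\one]\\
(-1,0,j),\ j\geq1,\ \text{ and }\ (0,1,j),\ j\geq3&-[\ep_1=1,\ \ep_2=-1]\\
(-1,-1,j),\ j\geq2&[\ep_1=\ep_2=1]\\
(0,0,j),\ j\geq2&[\ep_1=\ep_2]\\
(1,1,j),\ j\geq2&[\ep_1=\ep_2=-1]
\end{array}
\]
Except in the last row, $\omega$ attains its maximum at $\ep=\one$, and then $F(\bc)=0$ gives $\theta_\bn\in\cO$.

In the last row the two terms with $\ep_1=\ep_2=-1$ are too large by one power of $t$, and we show that they cancel to leading order. Put $g_r^\pm=\theta_{(r,r,j\pm1)}/\theta_{(r-1,r-1,j\pm1)}$ for $r=0,1$; these are units by induction. The leading part of the equation with centre $(-1,-1,j)$ gives $g_0^+\equiv a_3g_0^-\pmod t$. The leading part of the equation with centre $(0,0,j)$ is
\[
\frac{g_1^+-a_3g_1^-}{\theta_{(1,0,j)}\theta_{(0,1,j)}}+\frac{a_3/g_0^+-1/g_0^-}{\theta_{(-1,0,j)}\theta_{(0,-1,j)}}\equiv0\pmod t .
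\]
Hence $g_1^+\equiv a_3g_1^-$. The two terms in question add up to a power of $t$ times
\[
\frac{a_3/g_1^+-1/g_1^-}{\theta_{(0,1,j)}\theta_{(1,0,j)}},
\]
which lies in $t\cO$. So $\theta_\bn\in\cO$ in this case too.

\smallskip
\emph{Step 2. $\theta_\bn\notin t\cO$.} It suffices to exhibit one family of solutions with the claimed orders. Define $T$ on the set $\bn\geq-2\cdot\one$ by the cube recurrence
\[
T_\bb T_{\bb+\one}=\sum_iT_{\bb+\be_i}T_{\bb+\one-\be_i},
\]
with $T=1$ on the three bounding faces, except that $T=\zeta$ at the three points $\bv-\be_i$. By Proposition \ref{BtoKS}, $T|_\Lambda$ solves \eqref{KS} with $a_1=a_2=a_3=1$ at all centres $\bc\geq-\one$. We claim that, as $\zeta\downarrow0$, $T_\bn$ is asymptotic to a positive multiple of $\zeta^{O(\bn)}$, where
\[
O(\bn)=[\bn\in S]+[\bn=\mathbf 0]-\chi(\bn)-\chi(\bn-\one),\qquad S=\{\bv,\ \bv\pm\be_1,\ \bv\pm\be_2,\ \bv\pm\be_3\}.
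\]
This holds on the faces. As the recurrence is subtraction-free, it remains to check that, for each $\bb\geq-2\cdot\one$, the vector with components $O(\bb+\be_i)+O(\bb+\one-\be_i)-O(\bb)-O(\bb+\one)$ has minimal component $0$. Up to permutations, the nonzero contributions to this vector are as follows.
\begin{itemize}
\item The term $-\chi(\bn)$ gives $(1,1,1)$ at $\bb=-\one$, and $(1,1,0)$ at $\bb=(-1,-1,j)$, $j\geq0$.
\item The term $-\chi(\bn-\one)$ gives $(1,1,1)$ at $\bb=\mathbf 0$, and $(1,1,0)$ at $\bb=(0,0,j)$, $j\geq1$.
\item The term $[\bn=\mathbf 0]$ gives $(-1,-1,-1)$ at $\bb=-\one$ and $\bb=\mathbf 0$, $(0,0,1)$ at $\bb=(-1,-1,0)$, and $(1,0,0)$ at $\bb=(-1,0,0)$.
\item The term $[\bn\in S]$ gives $(-1,-1,-1)$ at $\bb=(-1,-1,0)$, and a standard basis vector at $\bb=(-2,-1,0)$ and $\bb=(-2,-2,0)$. It gives nothing on a cube containing $\bv$, since each of the four diagonals of such a cube contains one point of $S$.
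\end{itemize}
The total is zero at $-\one$, $\mathbf 0$ and $(-1,-1,0)$. At every other $\bb$ at most one term contributes, and the minimal component is $0$. This proves the claim.

On $\Lambda$ we have $O=-\varphi$. So along this family $t\to0$, while the other initial values and $\theta_\bn$ have positive limits. By Proposition \ref{Laurent} and Step 1, $\theta_\bn$ is a Laurent polynomial without a pole at $t=0$. It therefore does not vanish identically at $t=0$. \hfill$\square$

\begin{proposition}\label{poles}
For every domain, every iterate has a pole of order at most two in each initial value.
\end{proposition}
\noindent{\bf Proof.} Fix $\bv\notin H$ and $\bn\in H$, and let $\nu(H)\geq0$ be the order of the pole of $\tau_\bn^H$ in $\tau_\bv$. Let $\bmm$ be a minimal point of $H$ and $H'=H\setminus\{\bmm\}$. If $\bn=\bmm$ we read $\tau^{H'}_\bn$ as the variable $\tau_\bmm$. By Proposition \ref{Laurent}, $\tau_\bn^H\in\mathcal A[U]$ and $\tau_\bn^{H'}\in\mathcal A[V]$, and the two are identified by \eqref{UV}. The remarks after \eqref{affine} locate the poles of $V$ as a function of $U$, and those of $U$ as a function of $V$. They give
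\begin{equation}\label{mono}
\begin{split}
\nu(H)&\leq\nu(H')\quad\text{unless }\bmm=\bv+\one+\be_i\text{ for some }i,\\
\nu(H')&\leq\nu(H)\quad\text{unless }\bmm=\bv+\one-\be_i\text{ for some }i.
\end{split}
\end{equation}
The domain $H_\bv=\Lambda\cap(\bv+\one+\mathbb N^3)$ contains all the points $\bv+\one+\be_i$ and none of the points $\bv+\one-\be_i$. Start from the domain $H\cup H_\bv$, which does not contain $\bv$. Only its finitely many points $\leq\bn$ affect $\tau_\bn$. Removing those outside $H$, in increasing order, gives $\nu(H)\leq\nu(H\cup H_\bv)$ by the second line of \eqref{mono}. Removing instead those outside $H_\bv$ gives $\nu(H\cup H_\bv)\leq\nu(H_\bv)$ by the first line. Finally $\nu(H_\bv)\leq2$, by a translate of Proposition \ref{Goursat} if $\bn\in H_\bv$ and trivially otherwise. \hfill$\square$

\section{Periodic reductions and their degree growth}
Let $z_1,z_2,z_3$ be integers with $\gcd(z_1,z_2,z_3)=1$, and put $\tau(k,l,m)=\tau_n$ with $n=z_1k+z_2l+z_3m$. Define $w_i=\frac12(z_1+z_2+z_3)-z_i$. By \eqref{LT}, the reduction is $\tau_\bn=\tau_{h(\bn)}$, where $h(\bn)=w\cdot(\bn+\one)$ maps $\Lambda$ onto $\mathbb Z$.

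We assume that at most one $w_i$ vanishes. For non-negative $z_i$ this excludes only the permutations of $(0,1,1)$, for which the reduced equation is $0=0$. Put
\[
d=2(|w_1|+|w_2|+|w_3|),\qquad p=\tfrac12d-\max_i|w_i|.
\]
For non-negative $z_i$ these are the numbers $d$ and $p$ of \cite[Section 5]{KQZ}. The reduced equation has order $d$. Its leading coefficient $\ell$ is the sum of the $s(\ep)$ over the one or two $\ep$ that maximise $w\cdot\ep$. We allow the $a_i$ to be indeterminates or complex numbers, provided $\ell\neq0$. Let $d_n$ be the degree of the numerator of $\tau_n$, written in lowest terms as a function of $\tau_0,\dots,\tau_{d-1}$.

\begin{proposition}\label{reductions}
For all $n\geq d$, the iterate $\tau_n$ is a Laurent polynomial in $\tau_p,\dots,\tau_{d-p-1}$ and a polynomial in the other initial values, with coefficients in $\mathbb Z[a_1/\ell,\dots,a_4/\ell]$. Moreover,
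\[
\frac{n^2}{(d-1)^2}\ \leq\ d_n\ \leq\ 1+2(d-2p)(2n+1)^2 .
\]
\end{proposition}
\noindent{\bf Proof.} After reflections and a permutation of the axes, $h(\bn)=w\cdot\bn+\text{const}$ with $w_1,w_2>0$ and $w_3\geq0$. If $w_3=0$, the reduced equation depends on $s(1,1,1)$ and $s(1,1,-1)$ only through their sum $\ell$, and we replace them by $\ell$ and $0$. In all cases we then divide the equation by $\ell$, so that $s(\one)=1$.

With these coefficients, \eqref{affine} expresses $\tau_\bn$ through values at points where $h$ is smaller by at least $1$ and at most $d$, and where each coordinate is smaller by at most $2$. Choose $\bn$ with $h(\bn)=n$, and let
\[
H=\{\bmm\in\Lambda:\ h(\bmm)\geq d,\ m_3\geq n_3-2n\}.
\]
This is a domain. With our coefficients, $\tau_\bn^H$ is reached in at most $n$ steps, so it depends only on initial points $\bv$ with
\begin{equation}\label{box}
0\leq h(\bv)<d,\qquad 0\leq n_i-v_i\leq2n\quad(i=1,2,3).
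\end{equation}
Substituting $\tau_\bv=\tau_{h(\bv)}$ in the Laurent polynomial $\tau^H_\bn$ gives $\tau_n$.

We have $h(\bv+\one\pm\be_i)=h(\bv)+\frac12d\pm w_i$. So a point satisfying \eqref{box} is low if $h(\bv)<p$, and high if $h(\bv)\geq d-p$. The first assertion now follows from Proposition \ref{Laurent}.

Each of the $d-2p$ remaining values of $h$ is taken by at most $(2n+1)^2$ points satisfying \eqref{box}. By Proposition \ref{poles}, the denominator of $\tau_n$ has degree at most $2(d-2p)(2n+1)^2$. Since $\tau_n$ is homogeneous of degree one, this gives the upper bound.

By Proposition \ref{elem}, the initial values $\tau_j=q^{j^2}$ yield $\tau_n=q^{n^2}$ for all $q\neq0$. So $\tau_n$ contains a monomial $\prod_j\tau_j^{k_j}$ with $\sum_jk_jj^2=n^2$. Then $n^2\leq(d-1)^2\sum_{k_j>0}k_j\leq(d-1)^2d_n$. \hfill$\square$

\begin{corollary}
Conjectures 3 and 4 of \cite{KQZ} are true. In particular, all these reductions have zero algebraic entropy.
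\end{corollary}

\section{The soliton solution for arbitrary coefficients}
\subsection*{The dispersion relation and the interaction term}
Any nonzero $x,y,z$ can be written as $x=YZ$, $y=XZ$, $z=XY$. Put
\[
\xi_1=\frac{1-X}{1+X},\qquad \xi_2=\frac{1-Y}{1+Y},\qquad \xi_3=\frac{1-Z}{1+Z}.
\]

\begin{proposition}\label{cone}
We have
\begin{equation}\label{QG}
Q(YZ,XZ,XY)=\frac{8(XYZ)^3\,G(\xi)}{(1-\xi_1^2)(1-\xi_2^2)(1-\xi_3^2)}.
\end{equation}
For generic coefficients, the surface $\mathcal S\subset(\mathbb C^*)^3$ defined by $Q(YZ,XZ,XY)=0$ is irreducible, and it is birational to the cone over a smooth cubic curve.
\end{proposition}
\noindent{\bf Proof.} From $YZ-1=-2(\xi_2+\xi_3)/\big((1+\xi_2)(1+\xi_3)\big)$ we get
\[
\frac{(x-1)(y-1)(z-1)}{XYZ}=-\frac{8P(\xi)}{\prod_i(1-\xi_i^2)}.
\]
This is the $a_4$ part of \eqref{QG}. The other parts follow by inverting $X$, $Y$ or $Z$, which changes the sign of one $\xi_i$. Expanding \eqref{G} gives
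\[
G=b_1\xi_1(\xi_2^2+\xi_3^2)+b_2\xi_2(\xi_1^2+\xi_3^2)+b_3\xi_3(\xi_1^2+\xi_2^2)+2b_0\xi_1\xi_2\xi_3,
\]
where $b_0=\sum_{\sgn\ep=1}s(\ep)$ and $b_i=\sum_{\sgn\ep=1}\ep_is(\ep)$ are independent linear forms in the $a_i$. The cubic is smooth for $(b_0,b_1,b_2,b_3)=(0,1,2,0)$, and hence generically. It is generically of degree two in each $\xi_i$, so it stays irreducible after the M\"obius substitutions. \hfill$\square$

\medskip
A smooth cubic receives no nonconstant rational map from the plane. So, for generic coefficients, $\mathcal S$ has no parametrisation like Miwa's, in which $X,Y,Z$ are rational functions of two parameters.

The next statement is essentially the 2-soliton computation of \cite{KQZ}, which was done there by computer algebra.

\begin{proposition}\label{two}
Suppose that \eqref{NSol}, with some constants $R_{ij}$, solves \eqref{DAKP} for all $c_1,\dots,c_N$. Then $Q(x_i,y_i,z_i)=0$, and $R_{ij}$ is given by \eqref{Rij} whenever $Q(x_{ij},y_{ij},z_{ij})\neq0$.
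\end{proposition}
\noindent{\bf Proof.} It suffices to take $N=2$. Put
\begin{gather*}
L^-=1-x-y-z,\qquad L^+=xyz-xy-yz-zx,\\
\Sigma=x+y+z+xy+yz+zx,\qquad \Pi=(x-1)(y-1)(z-1).
\end{gather*}
Subscripts $1$, $2$, $12$ will indicate the argument. Expand the bracket multiplying $a_4$ in \eqref{DAKP} at the origin. The coefficient of $c_i$ is $L^-_i-L^+_i=-\Pi_i$, and that of $c_1c_2$ is
\[
(1-R_{12})\Pi_{12}+L_1^-L_2^--L_1^+L_2^+=-R_{12}\Pi_{12}+\frac{S_4^{12}}{x_{12}y_{12}z_{12}}+\Pi_1\Sigma_2+\Pi_2\Sigma_1 .
\]
The $a_1$ bracket is obtained by a reflection. This amounts to substituting $(x,y,z)\mapsto(x,x/z,x/y)$ and multiplying by $yz/x$, for each soliton involved. It fixes $\Sigma$, takes $\Pi$ to the $a_1$ part of $Q/(xyz)$, and takes $S_4^{12}/(x_{12}y_{12}z_{12})$ to $S_1^{12}/(x_{12}y_{12}z_{12})$. The same holds for $a_2$ and $a_3$. On summing, the coefficient of $c_i$ gives $Q(x_i,y_i,z_i)=0$. The terms containing $\Sigma$ then drop out, and \eqref{Rij} remains. \hfill$\square$

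\subsection*{Elliptic parametrisation}
Let $f(u)=\sqrt\mu\,\sn(u,\mu)$, with modulus $\mu\in\mathbb C$, $\mu^2\neq0,1$, and quarter periods $K$, $\mathrm iK'$. The function $f$ is odd, its zeros are simple and form the lattice $2K\mathbb Z+2\mathrm iK'\mathbb Z$, and
\[
f(u+2K)=-f(u),\qquad f(u+\mathrm iK')=1/f(u).
\]
For a list $u=(u_1,\dots,u_{2j})$ we need the known identity
\begin{equation}\label{Schur}
\Pf\big(f(u_a-u_b)\big)=\prod_{a<b}f(u_a-u_b)=:\Phi(u),
\end{equation}
cf.\ \cite[Lemma 3.1]{Ros}. To verify it, note that as functions of $u_1$ both sides change sign under $u_1\mapsto u_1+2K$ and have period $2\mathrm iK'$. Their poles are simple and, by induction on $j$, have equal residues. The difference is then constant in $u_1$, and so it is zero.

Choose $\alpha_1,\alpha_2,\alpha_3$ such that the following numbers are finite and nonzero:
\begin{equation}\label{Baxter}
A=f(\alpha_2-\alpha_3),\qquad B=f(\alpha_3-\alpha_1),\qquad C=f(\alpha_1-\alpha_2),\qquad D=ABC.
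\end{equation}
This is Baxter's parametrisation of the eight-vertex weights \cite{Bax}. Put $E_\bn(u)=\prod_if(u-\alpha_i)^{n_i}$. The construction below is an elliptic version of the Pfaffian solutions of lattice BKP \cite{TH}. Elliptic Pfaffians of this type also occur in the work of Date, Jimbo, Kashiwara and Miwa on the Landau--Lifshitz equation \cite{DJKM}. The elliptic BKP solutions of \cite{LNSZ} are of a different kind, having a Weierstrass $\sigma$-function as background.

\begin{proposition}\label{Pfaff}
For generic $u_1,\dots,u_{2N}$ and any constant skew-symmetric matrix $\Gamma$, the function
\begin{equation}\label{tauPf}
\tau_\bn=\Pf\big(\Gamma_{ab}+f(u_a-u_b)E_\bn(u_a)E_\bn(u_b)\big)_{1\leq a,b\leq2N}
\end{equation}
solves the KS equation with coefficients \eqref{Baxter}.
\end{proposition}
\noindent{\bf Proof.} We may treat the entries of $\Gamma$ as indeterminates. Expanding the Pfaffian of a sum and using \eqref{Schur} gives $\tau_\bn=\sum_I\gamma_I\Phi(u_I)\prod_{a\in I}E_\bn(u_a)$. Here $I$ runs over the subsets of even size, and $\gamma_I$ is, up to sign, the Pfaffian of $\Gamma$ on the complement of $I$. For generic $r$ define
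\[
\sigma_\bn=E_\bn(r)\sum_I\gamma_I\Phi(u_I)\prod_{a\in I}E_\bn(u_a)f(u_a-r),
\]
which is a nonzero polynomial in $\Gamma$.

Given a list $v$ of even length, put extra rows and columns in front of the matrix in \eqref{tauPf}, with entries $f(v_a-v_b)$ and $f(v_a-u_b)E_\bn(u_b)$. By the same expansion, the Pfaffian of the bordered matrix is
\[
[v]=\Phi(v)\sum_I\gamma_I\Phi(u_I)\prod_{a\in I}\Big(E_\bn(u_a)\prod_bf(u_a-v_b)\Big).
\]
In particular $[\emptyset]=\tau_\bn$ and
\[
[\alpha_i,\alpha_j]=f(\alpha_i-\alpha_j)\tau_{\bn+\be_i+\be_j},\qquad
[r,\alpha_i]=\frac{\sigma_{\bn+\be_i}}{E_\bn(r)},\qquad
[r,\alpha_1,\alpha_2,\alpha_3]=-\frac{D\sigma_{\bn+\one}}{E_\bn(r)}.
\]
The quadratic identity for overlapping Pfaffians \cite{Knu},
\[
[\emptyset][r,\alpha_1,\alpha_2,\alpha_3]=[r,\alpha_1][\alpha_2,\alpha_3]-[r,\alpha_2][\alpha_1,\alpha_3]+[r,\alpha_3][\alpha_1,\alpha_2],
\]
therefore reads
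\[
A\,\sigma_{\bn+\be_1}\tau_{\bn+\be_2+\be_3}+B\,\sigma_{\bn+\be_2}\tau_{\bn+\be_1+\be_3}+C\,\sigma_{\bn+\be_3}\tau_{\bn+\be_1+\be_2}+D\,\sigma_{\bn+\one}\tau_\bn=0.
\]
Bordering with $\alpha_i+\mathrm iK'$ instead of $\alpha_i$ gives the same equation with all shifts reversed. These two equations form the two-component BKP system of \cite{ZVZ}. They say that the function $T$, equal to $\tau$ at odd points and to $\sigma$ at even points, satisfies \eqref{BKP} on every cube. Now apply Proposition \ref{BtoKS}. \hfill$\square$

\begin{proposition}\label{solitons}
Let $a_1,a_2,a_3,a_4\in\mathbb C$ be arbitrary. Let $(x_i,y_i,z_i)\in(\mathbb C^*)^3$, $i=1,\dots,N$, be zeros of $Q$ with $Q(x_{ij},y_{ij},z_{ij})\neq0$ for $i\neq j$. Then \eqref{NSol}, with the interaction term \eqref{Rij}, solves the DAKP equation.
\end{proposition}
\noindent{\bf Proof.}
\emph{Step 1. Generic coefficients are of the form \eqref{Baxter}.} Suppose $ABCD\Delta\neq0$ and $C^2\neq D^2$. Rescale the coefficients by a common factor so that $D=ABC$, and define $\mu$ by
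\[
\mu+\frac1\mu=\frac{4A^2C^2+4B^2D^2-(A^2+C^2-B^2-D^2)^2}{4ABCD}.
\]
The right hand side is symmetric in $A,B,C,D$, and it equals $\pm2$ only if $\Delta=0$. With $g=f'/\sqrt\mu$, the pair $(f,g)$ parametrises the curve $g^2=1-(\mu+\mu^{-1})f^2+f^4$. By the choice of $\mu$, this curve contains the points
\[
\Big(A,\ \frac{A^2+D^2-B^2-C^2}{2BC}\Big),\qquad\Big(B,\ \frac{B^2+D^2-A^2-C^2}{2AC}\Big).
\]
Let $u$ and $v$ be their parameters. The addition formula gives
\[
f(u+v)=\frac{f(u)g(v)+f(v)g(u)}{1-f(u)^2f(v)^2}=\frac{D^2-C^2}{C(1-A^2B^2)}=-C.
\]
So \eqref{Baxter} holds with $\alpha_2-\alpha_3=u$ and $\alpha_3-\alpha_1=v$.

\smallskip
\emph{Step 2. A family of solitons.} In \eqref{tauPf} take $u=(p_1,q_1,\dots,p_N,q_N)$, and let $\Gamma$ be block diagonal with arbitrary nonzero $2\times2$ blocks. After division by $\Pf\Gamma$ and the change of variables \eqref{LT}, we obtain \eqref{NSol} with arbitrary nonzero $c_i$, with $(x_i,y_i,z_i)=(Y_iZ_i,X_iZ_i,X_iY_i)$, and with
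\begin{gather}
X_i=f(p_i-\alpha_1)f(q_i-\alpha_1),\quad Y_i=f(p_i-\alpha_2)f(q_i-\alpha_2),\quad Z_i=f(p_i-\alpha_3)f(q_i-\alpha_3),\label{XYZ}\\
R_{ij}=f(p_i-p_j)f(p_i-q_j)f(q_i-p_j)f(q_i-q_j).\label{Rell}
\end{gather}
By Proposition \ref{two}, the points \eqref{XYZ} lie on $\mathcal S$, and \eqref{Rell} agrees with \eqref{Rij} wherever the latter is defined.

\smallskip
\emph{Step 3. The family is dense.} Write $p=u+v$, $q=u-v$ and $\psi=(1-f^2)/(1+f^2)$. The formula
\[
f(u+v)f(u-v)=\frac{f(u)^2-f(v)^2}{1-f(u)^2f(v)^2}
\]
turns \eqref{XYZ} into $\xi_j=\psi(u-\alpha_j)/\psi(v)$, $j=1,2,3$. The function $\psi$ has order two with respect to $2K\mathbb Z+2\mathrm iK'\mathbb Z$, and its two zeros differ by $\mathrm iK'$. If $\xi_1/\xi_2$ were constant, then $\alpha_1-\alpha_2$ would be congruent to $0$ or $\mathrm iK'$, and $C$ would be $0$ or $\infty$. Hence the points \eqref{XYZ} fill a two-dimensional subset of $\mathcal S$. For generic coefficients this subset is Zariski dense, by Proposition \ref{cone}.

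At a fixed lattice point, the DAKP equation for \eqref{NSol} and \eqref{Rij}, with denominators cleared, is a polynomial identity in the $c_i$. Its coefficients are regular functions on the part of $\mathcal S^N$ where all $Q(x_{ij},y_{ij},z_{ij})\neq0$. They vanish on a dense subset, hence identically. This proves the proposition for generic coefficients.

\smallskip
\emph{Step 4. All coefficients.} We may assume $a=(a_1,\dots,a_4)\neq0$, so that $Q$ is not the zero polynomial. Through each $(x_i,y_i,z_i)$ choose a line on which $Q$ does not vanish identically, and take a sequence of generic coefficients converging to $a$. By Hurwitz's theorem, the corresponding polynomials $Q$ have zeros on these lines converging to $(x_i,y_i,z_i)$. The expressions \eqref{Rij} converge too, since their denominators have nonzero limits. The equation, with denominators cleared, is preserved in the limit. \hfill$\square$

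\section{Concluding remarks}
The hypersurface $\Delta=0$, which contains Miwa's coefficients, is where the modulus in \eqref{Baxter} degenerates to $\mu=\pm1$. Away from it the constant function is still a solution of DAKP. It is then the restriction to $\Lambda$ of a BKP solution that equals $E_\bn(r)$ at the even points, and this is how the elliptic curve enters. Since $\Gamma$ is arbitrary in Proposition \ref{Pfaff}, that proposition also gives solutions more general than \eqref{NSol}.

Proposition \ref{reductions} determines the order of growth of the degrees, but not the leading coefficients or the periodic second differences observed in \cite[Section 6]{KQZ}. To find these one would have to control the cancellations that occur when initial values are identified. We have also not addressed the question in \cite{KZQ} about further integrable duals of AKP and BKP.

\end{document}
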